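# Finite self-similarity of topological manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinster showed that every compact metrizable space is described by a system of gluing equations, in general an infinite one. We prove that for a closed topological manifold, triangulable or not, a finite system suffices. In dimensions other than four, the manifold even has an essentially unique atlas whose transition maps are recognized by finite automata. This refines Sullivan's theorem on Lipschitz structures, and the proof uses no hyperbolic manifolds. In dimension four such an atlas need not exist, and we obtain the finite system by building a computation into the manifold.

**Contents**

- Introduction
- 1 Automatic spaces
- 2 Embeddings near the identity
- 3 Automatic atlases
- 4 Computable open sets
- 5 Dimension four

## Introduction

A self-similarity system [L1] presents each member of a family of spaces as a finite gluing of members of the same family. The spaces occurring in universal solutions of such systems are exactly the compact metrizable ones [L2, §3]. Those that occur for a *finite* system are called **finitely self-similar**. Such a space is determined by a finite amount of combinatorial data, and [L2] leaves open which spaces have this property.

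Manifolds are a basic test. They appear in [L1] as the model of local self-similarity, in contrast to the global kind that the equations express. A triangulation makes a manifold globally self-similar, by subdivision. But there are closed manifolds with no triangulation, in dimension four [AM] and in every higher dimension [Ma]. This turns out to make no difference.

**Theorem A.** *Every closed topological manifold is finitely self-similar. Moreover, it is the quotient of a closed set of infinite words by an equivalence relation recognized by a finite automaton.*

Outside dimension four we prove more. Call a map between open subsets of Euclidean space automatic if its graph, written in binary, is locally recognized by a finite automaton. The triangulation conjecture and the Hauptvermutung both become true when "piecewise linear" is replaced by "automatic".

**Theorem B.** *Let $n\ne4$. Every closed topological $n$-manifold has an atlas with automatic transition maps. Every homeomorphism between two closed $n$-manifolds with such atlases is a uniform limit of automatic homeomorphisms.*

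In §1 we use the Precise Recognition Theorem of [L2] to pass from automata to finite self-similarity. Spaces defined by automata were studied by Kopra and Salo [KS], who showed that they include the finite simplicial complexes, and by Bandt [Ba], who showed that they satisfy graph-directed set equations.

Theorem B is proved in §§2–3. Automatic maps are locally Lipschitz, so the closest earlier result is Sullivan's existence and uniqueness theorem for Lipschitz structures [Su, TV]. We follow his scheme, which rests on a version of the Edwards–Kirby deformation theorem [EK]. Sullivan obtained that version from almost parallelizable hyperbolic manifolds. We use instead an explicit interpolation between a periodic homeomorphism and its half-size copy, repeated at all scales.

Dimension four needs a different method, since Theorem B fails there. In §4 we show that the one-point compactification of any connected computable open subset of a compact PL manifold is finitely self-similar. In §5 we show that every closed connected $4$-manifold is such a compactification.

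Terminology for self-similarity systems is that of [L1, L2], and for PL topology that of [RS]. Manifolds with boundary are not covered by Theorems A and B.

## 1 Automatic spaces

A relation on finite or infinite words is **regular** if it is accepted by a finite (Büchi) automaton reading its arguments in parallel, finite words being padded. A subset of $\mathbb R^d$ is **automatic** if the set of all binary expansions of its points, aligned at the binary point, is regular.

Anything first-order definable from regular relations or automatic sets is again regular or automatic. Rational polyhedra and $\mathbb Z$ are automatic [BG, BRW]. We need two further facts about an automatic set $Y\subseteq\mathbb R^d$.

- **(S)** The set $\bigcup_{j\ge0}2^{-j}Y$ is automatic. An automaton need only guess where the binary point used to be.
- **(F)** There are only finitely many **dyadic pieces** $(2^kY-z)\cap[0,1]^d$, for $k\in\mathbb N$ and $z\in\mathbb Z^d$. Each is determined by the set of states reached after reading a prefix.

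Following [KS], a compact metrizable space $S$ is **automatic** if there are a finite alphabet $\Sigma$, a closed set $\Omega\subseteq\Sigma^{\mathbb N}$, and a continuous surjection $\pi:\Omega\to S$ for which the relation $\pi x=\pi y$ is regular.

Recall from [L1, §2] that a set-valued functor is nondegenerate if and only if it satisfies two conditions.

- **ND1.** If $fx=f'x'$, there are arrows $g,g'$ and an element $z$ with $fg=f'g'$, $gz=x$ and $g'z=x'$.
- **ND2.** If $f,f'$ are parallel and $fx=f'x$, there are $g$ and $z$ with $fg=f'g$ and $gz=x$.

A space-valued functor must in addition send arrows to closed maps. The Precise Recognition Theorem [L2, §1] implies that a fixed point $J\cong\mathcal M\otimes J$ of a system $(\mathbb A,\mathcal M)$ is the universal solution under two hypotheses. Each $Ja$ must be nonempty and compact, and the nested images along any infinite chain of module elements must have at most one common point.

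**Proposition 1.1.** *Every nonempty automatic space is finitely self-similar.*

**Proof.** For a word $w$, let $\pi_w$ be the map $x\mapsto\pi(wx)$, defined where $wx\in\Omega$. Its image is a **tile** of level $|w|$. For $s\in S$, the **cell** $C_k(s)$ of level $k$ is the intersection of all level-$k$ tiles containing $s$. We have $C_{k+1}(s)\subseteq C_k(s)$, and $C_k(s')\subseteq C_k(s)$ whenever $s'\in C_k(s)$.

Each tile or cell $C$ of level $k$ has a **list**. Restrict each $\pi_w$ with $|w|=k$ to $\pi_w^{-1}C$, arrange these maps in lexicographic order of $w$, and keep only the first occurrence of each nonempty map. An **isomorphism** of tiles or cells, possibly of different levels, is a homeomorphism carrying one list to the other term by term.

**Claim.**

1. There is at most one isomorphism between two cells.
2. An isomorphism $\theta$ from a cell $C$ of level $k$ to one of level $l$ restricts to isomorphisms $C_k(s)\to C_l(\theta s)$ and $C_{k+1}(s)\to C_{l+1}(\theta s)$, for each $s\in C$.
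3. There are finitely many isomorphism classes of cells.

Part 1 holds because some map in each list is surjective.

For part 2, $C_k(s)$ is the intersection of those images of maps $\varphi$ in the list of $C$ that contain $s$. Its list is obtained by restriction and deletion. The same holds for $C_{k+1}(s)$, using the maps $x\mapsto\varphi(ax)$, ordered first by $\varphi$ and then by $a\in\Sigma$.

For part 3, regularity implies that only finitely many relations
$$R_{w,w'}=\{(x,y):\pi(wx)=\pi(w'y)\}\qquad(|w|=|w'|)$$
occur. The tile of $w$ and its list are determined up to isomorphism by $R_{w,w}$ and the sequence of distinct relations $R_{w,w'}$ in order of first appearance. The list in turn determines the finitely many cells of the same level in that tile. This proves the claim.

Let $\mathbb A$ have as objects one cell from each isomorphism class, and let $a$ be an object of level $k$. An arrow $b\to a$ is an isomorphism from $b$ onto a level-$k$ cell contained in $a$. An element of $\mathcal M(b,a)$ is an isomorphism from $b$ onto a level-$(k+1)$ cell contained in $a$. By the claim, composition makes $\mathbb A$ a finite category and $\mathcal M$ a finite module. Let $J$ send each cell to its underlying space.

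For $x\in Ja$ there is a unique arrow $g_x$ into $a$ with image $C_k(x)$, and $fg_x=g_{fx}$ for every arrow $f$ out of $a$. So $fx=f'x'$ implies $fg_x=f'g_{x'}$. Since all arrows are closed embeddings, this gives ND1 and ND2, and $J$ is nondegenerate.

For $\mathcal M(b,-)$, choose $y\in Jb$ whose cell is the whole of $b$. Any $m\in\mathcal M(b,a)$ has image $C_{k+1}(my)$, so $m=g_{my}m_0$ for a unique module element $m_0$. If $fm=f'm'$, then $fg_{my}=f'g_{m'y}$, and hence $m_0=m_0'$. This gives ND1 and ND2 for $\mathcal M(b,-)$.

The natural map $(\mathcal M\otimes J)a\to Ja$, given by $m\otimes y\mapsto my$, is continuous and surjective. It is injective because $m\otimes y=mg_y\otimes g_y^{-1}y$, and $mg_y$ is the unique module element with image $C_{k+1}(my)$. Its domain is compact, so it is a homeomorphism.

Finally, the image of a chain of $r$ module elements ending at $a$ is a cell of level $k+r$. The diameters of such cells tend to $0$, as $\pi$ is uniformly continuous. So $J$ is the universal solution, and $S$ is the cell of level $0$. ∎

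## 2 Embeddings near the identity

We use the maximum norm on $\mathbb R^n$. An **embedding** is a continuous injection $h$ from an open set $U\subseteq\mathbb R^n$ to $\mathbb R^n$. It is **automatic** if its graph over each closed rational box in $U$ is automatic. This property is local, is preserved by composites and inverses, and holds for rational PL embeddings.

Put $\|h\|=\sup|h(p)-p|$. A statement about **small** $h$ is asserted for $\|h\|$ below some threshold. A map built from $h$ is called small if its norm is at most a constant times $\|h\|$. Thresholds, constants and neighbourhoods never depend on $h$.

**Theorem 2.1 (Extension).** *Let $C\subseteq U\subseteq\mathbb R^n$, with $C$ compact and $U$ open, and let $\rho>0$. Every small embedding $h:U\to\mathbb R^n$ agrees on a neighbourhood of $C$ with a small homeomorphism $\hat h$ of $\mathbb R^n$ compactly supported in $U$, such that:*

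1. *$\hat h$ is automatic if $h$ is;*
2. *$\hat h(p)=p$ whenever $h$ fixes all points of $U$ within $\rho$ of $p$.*

Without part 1, this is due to Edwards and Kirby [EK]. The plan is to make $h$ periodic, then remove the periodicity one direction at a time.

Three elementary observations will be used without comment.

- Small embeddings that agree on the overlaps of a fixed open cover with positive Lebesgue number glue to a small embedding.
- By degree theory, the image of a small embedding contains every point of its domain not close to the frontier. In particular, a small embedding of $\mathbb R^n$ is onto.
- Write $h^\psi=\psi^{-1}h\psi$, where $\psi$ is a fixed bi-Lipschitz homeomorphism. The value at $p$ of a fixed word in such conjugates depends only on the conjugating maps near $p$.

Let $n=k+m$. A homeomorphism of $\mathbb R^k\times\mathbb R^m$ has **type** $(k,m)$ if it commutes with the translations by $0\times\mathbb Z^m$ and is the identity outside $(-3,3)^k\times\mathbb R^m$.

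The first lemma is a form of the furling, or wrapping up, construction of Edwards and Siebenmann [Si2].

**Lemma 2.2 (Furling).** *Let $h$ be a small embedding of $\mathbb R^k\times(-4,4)^m$ that is the identity outside $(-3,3)^k\times\mathbb R^m$. Then $h$ agrees on $\mathbb R^k\times[-\frac14,\frac14]^m$ with a small homeomorphism of type $(k,m)$. This is automatic if $h$ is, and the identity if $h$ is.*

**Proof.** Let $s$ be one of the last $m$ coordinates. Acting in that coordinate, let $\tau(s)=s-1$. Let $\psi$ be an increasing rational PL homeomorphism equal to $\tau$ for $s\le\frac25$ and to the identity for $s\ge\frac35$.

After slightly shrinking the other bounded coordinate ranges, the map
$$h\,(h^\psi)^{-1}h^\tau$$
is defined for $-\frac13<s<\frac43$. It equals $h$ for $s<\frac13$ and $h^\tau$ for $s>\frac23$. Its integer translates therefore glue to an embedding periodic in $s$. Repeat for the other coordinates; periodicity already obtained is preserved. ∎

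The next lemma is the main step. The idea of repeating a periodic homeomorphism at smaller and smaller scales goes back to Siebenmann's example of a homeomorphism that cannot be made PL [Si1].

**Lemma 2.3 (Cutting off).** *Let $m\ge1$. Every small homeomorphism $g$ of type $(k,m)$ agrees on $\mathbb R^k\times[-\frac14,\frac14]^m$ with a small homeomorphism of type $(k+1,m-1)$. This is automatic if $g$ is, and the identity if $g$ is.*

**Proof.** Use coordinates $(y,t,x)\in\mathbb R^k\times\mathbb R\times\mathbb R^{m-1}$.

*One map with two formulas.* For $a\in\{\frac14,\frac12,\frac34\}$, choose a nondecreasing rational PL function $j_a$ with $j_a(s+1)=j_a(s)+1$, taking integer values outside the $\frac1{20}$-neighbourhood of $a+\mathbb Z$. Put
$$\beta=\mathrm{id}+j_{1/2},\qquad \alpha_1=\mathrm{id}+j_{1/4},\qquad \alpha_2=\beta+j_{1/4}+j_{3/4},\qquad \alpha_3=\mathrm{id}+j_{3/4}.$$
Let these act in the coordinate $x_i$. For a small homeomorphism $u$ commuting with the integer translations of $x$, define $T_iu=u\,(u^\beta)^{-1}u$. Then $T_iu=u$ where $|x_i|\le\frac14$. Moreover,
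$$T_iu=u^{\alpha_1}(u^{\alpha_2})^{-1}u^{\alpha_3}.\tag{1}$$

To check (1), note that adding an integer to a conjugating map has no effect. Near $x_i\in\frac14+\mathbb Z$, the first two factors on the right cancel, and both sides equal $u$. Near $\frac34+\mathbb Z$ the last two cancel, with the same result. Elsewhere the two products agree factor by factor.

*Halving the period.* Let $d_i$ double $x_i$, and put $\gamma_1=\gamma_3=d_i$ and $\gamma_2=\beta d_i$. By definition of $T_i$,
$$(T_iu)^{d_i}=u^{\gamma_1}(u^{\gamma_2})^{-1}u^{\gamma_3}.\tag{2}$$
As maps of $\mathbb R/\mathbb Z$, the $\alpha_r$ have degrees $2,4,2$, and so do the $\gamma_r$. Hence each $\alpha_r-\gamma_r$ is periodic, and we can interpolate between (1) and (2).

Choose a rational PL function $\lambda(t)\ge0$ that is zero for $t\le1.5$ and equal to a constant exceeding all $|\alpha_r-\gamma_r|$ for $t\ge1.7$. Let $A_r$ be the homeomorphism of $\mathbb R^n$ that replaces $x_i$ by
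$$\operatorname{median}\big(\alpha_r(x_i),\ \gamma_r(x_i)-\lambda(t),\ \gamma_r(x_i)+\lambda(t)\big).$$
It is rational PL and bi-Lipschitz. The homeomorphism $T_i'u=u^{A_1}(u^{A_2})^{-1}u^{A_3}$ still commutes with the integer translations of $x$. Put
$$G=T_1\cdots T_{m-1}\,g,\qquad G'=T_1'\cdots T_{m-1}'\,g.$$
Then $G$ has type $(k,m)$ and equals $g$ where $|x|\le\frac14$. By (1), $G'=G$ for $t\ge1.8$. Conjugation by $d_i$ commutes with $T_l$ for $l\ne i$, so by (2), $G'=G^{d_1\cdots d_{m-1}}$ for $t\le1.4$.

*Rescaling the other coordinates.* Choose a rational PL bi-Lipschitz homeomorphism $\Lambda$ of the $(y,t)$-space with these properties:

- it is the identity for $t\ge1.3$;
- it equals $(2y,2t-1)$ where $t\le1.1$ and $|y|\le4$;
- it decreases no $|y_i|$.

For instance, interpolate linearly in the $t$-coordinate, and replace $y_i$ by $y_i+\operatorname{median}(y_i,-\mu(t),\mu(t))$, where $\mu$ falls linearly from $4$ to $0$ on $[1.1,1.3]$.

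Put $L=(G')^\Lambda$, and let $D$ be multiplication by $2$ on $\mathbb R^n$. Then $L$ is small, periodic in $x$, and the identity for $|y|\ge3$. Since $G$ is periodic in $t$,
$$L=G\ \text{ near }t=2,\qquad L=G^D\ \text{ near }t=1.\tag{3}$$

*Repeating at all scales.* Define
$$G_-=\begin{cases}G&\text{where }t\ge2,\\ L^{D^j}&\text{where }2^{-j}\le t\le2^{1-j}\quad(j\ge0),\\ \mathrm{id}&\text{where }t\le0.\end{cases}$$
By (3), consecutive formulas agree on a neighbourhood of their common boundary, of width proportional to its height. A point of height $t\in(0,2]$ is moved by at most $t\|L\|$. So $G_-$ is continuous and preserves $\{t>0\}$. Two points with the same image are covered by a single formula, so $G_-$ is a small homeomorphism. It is periodic in $x$ and is the identity for $|y|\ge3$.

Suppose that $g$ is automatic. The graph $\Gamma$ of $L$ over $1\le t\le2$ consists of part of the diagonal and the lattice translates of a graph over a box, so it is automatic. The graph of $G_-$ over $0<t\le2$ is $\bigcup_j2^{-j}\Gamma$. Thus $G_-$ is automatic by (S).

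The reflection $t\mapsto6-t$ preserves type and commutes with the operators $T_i$. The same construction therefore gives a homeomorphism $G_+$ equal to $G$ for $t\le4$ and to the identity for $t\ge6$. Glue $G_-$ to $G_+$, and translate $t$ by $-3$. The result equals $G$ for $|t|\le1$ and the identity for $|t|\ge3$. ∎

**Proof of Theorem 2.1.** Take a fine rational cubical grid, and let $K$ be the complex formed by the cubes meeting $C$. We construct small homeomorphisms $\kappa_k$ such that $h_k=\kappa_k^{-1}h$ is the identity on a neighbourhood of the $k$-skeleton of $K$. Begin with $\kappa_{-1}=\mathrm{id}$.

For each $k$-face $\sigma$, choose rational affine coordinates $(y,x)$ in which $\sigma=[-a,a]^k\times0$, with $a>3$. Take $a$ close to $3$ and the unit of $x$ very short. We can then arrange that:

- $h_{k-1}$ is the identity where $3\le|y|\le a$ and $|x|\le4$;
- the boxes $[-3,3]^k\times[-4,4]^{n-k}$ of the different $k$-faces are disjoint, lie in $U$, and meet no other $k$-face.

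Restrict $h_{k-1}$ to the box of $\sigma$ and extend it by the identity for $|y|\ge3$. Apply Lemma 2.2, then Lemma 2.3 a total of $n-k$ times. This gives a small homeomorphism $\kappa_\sigma$ supported in $[-3,3]^n$ and equal to $h_{k-1}$ on $[-a,a]^k\times[-\frac14,\frac14]^{n-k}$. Put $\kappa_k=\kappa_{k-1}\prod_\sigma\kappa_\sigma$, and finally $\hat h=\kappa_n$.

Part 1 follows from the lemmas. For part 2, take the grid so fine that all boxes have diameter less than $\eta=\rho/(n+1)$. The map $\kappa_\sigma$ is the identity if $h_{k-1}$ is the identity on its box. By induction, $\kappa_k$ fixes $p$ whenever $h$ fixes all points of $U$ within $(k+1)\eta$ of $p$. ∎

The construction also preserves the property of being locally bi-Lipschitz, since the layers of $G_-$ are similar copies of one another. So it reproves Sullivan's Lipschitz extension theorem.

## 3 Automatic atlases

An **automatic manifold** is a manifold with an atlas whose transition maps are automatic. Automatic embeddings between such manifolds are defined using charts.

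The restriction on dimension enters through one classical theorem.

> **PL approximation.** If $n\ne4$, any embedding of an open $n$-cube in $\mathbb R^n$ can be uniformly approximated on each smaller closed cube by PL embeddings.

For $n\le3$, see [Mo]. For $n\ge5$ it follows from the theorems of Connell and Bing [Co, Bi] and Kirby [Ki]; see [TV]. By perturbing the vertices of a triangulation and their images, we may take the approximations to be rational.

**Lemma 3.1.** *Let $n\ne4$. Let $f:U\to\mathbb R^n$ be an embedding that is automatic near a relatively closed set $A\subseteq U$. Let $B$ and $B'$ be closed cubes with $B\subseteq\operatorname{int}B'$ and $B'\subseteq U$. Then there are homeomorphisms $\kappa$ supported in $B'$, arbitrarily close to the identity, such that $f\kappa^{-1}$ is automatic near $A\cup B$.*

**Proof.** Let $f$ be automatic on the open set $V\supseteq A$. Approximate $f$ by a rational PL embedding $p$ on a cube larger than $B'$. Then $p^{-1}f$ is defined, and as small as we like, on a fixed open set $U_1\supseteq B'$.

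Apply Theorem 2.1 to $p^{-1}f$ on $V\cap U_1$. It gives a small automatic homeomorphism $\kappa_1$ equal to $p^{-1}f$ on a fixed open neighbourhood $O$ of $A\cap B'$. So $q=p\kappa_1$ is automatic, and $q^{-1}f$ is small and equal to the identity on $O$.

Now apply Theorem 2.1 to $q^{-1}f$ on $\operatorname{int}B'$, with compact set $B$ and with $2\rho<\operatorname{dist}(A,B'\setminus O)$. The resulting $\kappa$ is the identity near $A$ and equals $q^{-1}f$ on a fixed neighbourhood of $B$. Hence $f\kappa^{-1}$ equals $f$ near $A$ and, since $\kappa$ is small, equals $q$ near $B$. ∎

**Proposition 3.2 (Approximation).** *Let $f:U\to V$ be an open embedding of automatic $n$-manifolds, with $n\ne4$, and let $A\subseteq U$ be compact. Then there are compactly supported homeomorphisms $\kappa$ of $U$, arbitrarily close to the identity, such that $f\kappa$ is automatic near $A$.*

**Proof.** Cover $A$ by coordinate cubes $B_1,\dots,B_r$, each inside a larger closed cube that $f$ maps into a chart. Apply Lemma 3.1 to each in turn, keeping the map automatic near the cubes already treated. If the changes are small enough, the larger cubes continue to map into the chosen charts. ∎

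**Proof of Theorem B.** The second statement is Proposition 3.2 with $A=U$.

For the first, cover the manifold by finitely many compact sets, each in a chart. By induction, it suffices to show that if compact sets $C$ and $D$ have open neighbourhoods $U$ and $V$ with automatic atlases, then so does $C\cup D$.

Apply Proposition 3.2 to the identity map of $U\cap V$, from the first atlas to the second, taking $A$ to be a compact neighbourhood of $C\cap D$. Extend $\kappa$ by the identity over $U$, and transport the atlas of $U$ along it. If $\kappa$ is close enough to the identity, the two atlases are now compatible on an open set $O\supseteq C\cap D$. Shrink $U$ and $V$ around $C$ and $D$ until $U\cap V\subseteq O$, and take the union of the atlases. ∎

**Corollary 3.3.** *Every closed manifold of dimension $n\ne4$ is homeomorphic to an automatic subset of a cube $[0,1]^d$. In particular, it is an automatic space.*

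**Proof.** Cover the manifold by the cubes $[-1,1]^n$ of finitely many automatic charts, each containing $[-2,2]^n$. Put $b(x)=\operatorname{median}(0,1,2-|x|)$. In each chart take the $n+1$ functions $b(x)$ and $\operatorname{median}(x_i,-b(x),b(x))$, extended by zero.

Together these functions embed the manifold in some $\mathbb R^d$. The image is first-order definable from the graphs of transition maps over finitely many boxes, so it is automatic. Rescale it into $[0,1]^d$, and let $\Omega$ be its set of binary expansions. ∎

By (F), this copy of the manifold shows only finitely many different pictures under dyadic magnification, even when the manifold has no triangulation.

**Proposition 3.4.** *Automatic embeddings are locally Lipschitz. Consequently, some closed $4$-manifolds have no automatic atlas.*

The one-variable case of the first statement is in [BH].

**Proof.** Suppose that the graph of $f$ over a dyadic cube has $c$ dyadic pieces, and let $Q$ be a dyadic subcube of side $2^{-k}$. Distinct cubes $Q'$ of that size meeting $fQ$ give distinct pieces of the graph, in $Q\times Q'$, since $f$ is single-valued. So the connected set $fQ$ has diameter at most $c2^{-k}$. The Lipschitz bound follows.

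Donaldson and Sullivan [DS] proved that some closed $4$-manifolds have no quasiconformal atlas, and hence no Lipschitz atlas. ∎

## 4 Computable open sets

Let $N$ be a compact PL $n$-manifold, with $n\ge1$ and a fixed triangulation. An open set $K\subseteq\operatorname{int}N$ is **computable** if it is the union of a computable sequence of compact rational polyhedra $E_j$ with $E_j\subseteq\operatorname{int}E_{j+1}$.

**Theorem 4.1 (Compactification).** *If $K$ is computable, connected and noncompact, then its one-point compactification $K^+$ is automatic.*

We first describe $K$ by attaching signs to the vertices of a simple complex. A finite automaton cannot find these signs, but it can recognize single steps of the computation that does. So we stretch the space around each vertex along the path of that computation. This introduces unwanted components, coming from configurations that the computation never visits. We arrange for all of them to be spheres, and absorb them by connected sum.

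For a locally finite simplicial complex $Y$, let $Q(Y)$ be the set of functions $g$ from the vertices to $[0,1]$ whose support is a simplex and whose maximum is $1$. Sending barycentres to indicator functions identifies $|Y|$ piecewise linearly with the cube complex $Q(Y)$. The dual cell of a vertex $v$ becomes $\{g:g_v=1\}$.

If each vertex has a sign, put
$$H(Y)=\{g\in Q(Y): g=1\text{ at some positive vertex and at some negative vertex}\}.$$
When $Y$ is a combinatorial manifold without boundary, $H(Y)$ is the boundary of the derived neighbourhood of the full subcomplex $Y_+$ on the positive vertices.

**Lemma 4.2.** *There is a combinatorial $(n+1)$-manifold $X$, without boundary and of bounded valence, such that:*

- *its vertices form a regular set of words, and its simplices a regular relation;*
- *adjacent vertices differ in length by at most $1$;*
- *$H(X)\cong K$ for some assignment of signs computable in linear space.*

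**Proof.** Doubling $N$ if necessary, assume it closed. Identify it with its cubical model in $[0,1]^d$. A face of level $k$ is a face of the $2^{-k}$-grid that lies in $N$.

Divide $N\times(0,1]$ into the cells
$$\sigma\times\{2^{-k}\},\qquad\sigma\times[2^{-k-1},2^{-k}],$$
where $\sigma$ has level $k\ge0$. Reflect to obtain a division of $N\times(0,2)$. Let $X$ be its derived subdivision, whose vertices are the cells and whose simplices are the chains of cells. Name a cell by the $k+1$ binary places of the centre of $\sigma$, recording the remaining bounded information in the first letter. The valence is bounded, and the first two properties hold.

For each $j$, take the union of the faces of a high level $k$ that meet $E_j$, and let $A^j$ be its closed $2^{-k-2}$-neighbourhood in $N$. This is the union of the handles corresponding to a subcomplex of the grid, so it is a compact PL $n$-manifold. We can compute a level for which $A^j\subseteq E_{j+1}$. Then $A^j\subseteq\operatorname{int}A^{j+1}$ and $\bigcup A^j=K$.

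Run for $k$ steps a machine that writes out $A^1,A^2,\dots$ as lists of faces. Let $A_k$ be the last one completed, or $\emptyset$ if there is none. It is a union of level-$k$ faces. Put
$$W=\bigcup_k A_k\times[2^{-k-1},2^{-k}],$$
and make a cell positive exactly when it lies in $W$. This is decidable in linear space.

Now $|X_+|=W$ is a PL submanifold of codimension zero, closed in $|X|$. Its derived neighbourhood adds a collar, so $H(X)\cong\partial W$. The staircase $\partial W$ is obtained from $K$ by inserting collars along a locally finite family of disjoint hypersurfaces $\partial A^j$. Hence $\partial W\cong K$. ∎

Using configuration graphs to put computations into regular structures is standard; see for instance [KL]. The walk around a configuration tree in the next proof is used in [LMT].

**Lemma 4.3 (Wires).** *Let $V$ be a regular set of nonempty words, and let $b:V\to\{+,-\}$ be computable in linear space. There is a family of directed graphs $(P_v)_{v\in V}$, each a disjoint union of finite paths of positive length, with a base point $o_v$ and a sign at every other end of a path, such that:*

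1. *the **main path** starts at $o_v$ and finishes at an end of sign $b(v)$;*
2. *every other path has one positive end and one negative end.*

*The vertices are words, and the vertices, edges, base points and signs are regular jointly in $v$. Vertices on the main path have length $|v|$. Lengths along any one path vary by at most $1$.*

**Proof.** After enlarging the tape alphabet, $b$ is computed by a deterministic machine confined to $|v|$ squares and halting in fewer than $c^{|v|}$ steps, for some integer $c\ge2$.

A configuration for $v$ is any word of length $|v|$ with three tracks: the word $v$, a tape with head and state, and a clock in base $c$. Unless its clock is full, it has a parent, obtained by advancing the clock and, if the machine has not halted, performing one step.

For each $v$ this is a finite forest. Give a root the sign $+$ if its state is accepting, and $-$ otherwise. The initial configuration $\iota$ has clock zero, so it is a leaf. Its root has sign $b(v)$.

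Order siblings lexicographically and traverse each tree depth first. Explicitly, each configuration $a$ gives two vertices, $a^{\rm in}$ and $a^{\rm out}$, with the following edges.

- From $a^{\rm in}$, go to the in-vertex of the first child of $a$, or to $a^{\rm out}$ if $a$ is a leaf.
- From $a^{\rm out}$, when $a$ is not a root, go to the in-vertex of the next sibling, or to the out-vertex of the parent if there is no next sibling.

These rules are first-order, hence regular. The tree with root $r$ becomes a path from $r^{\rm in}$ to $r^{\rm out}$. Give $r^{\rm out}$ the sign of $r$, and $r^{\rm in}$ the opposite sign.

Take copies of this graph indexed by $i\in\mathbb N$, written in unary on a further track. Replace each edge $(\iota^{\rm in},i)\to(\iota^{\rm out},i)$ by
$$(\iota^{\rm in},i)\to(\iota^{\rm out},i+1),$$
and put $o_v=(\iota^{\rm out},0)$. The path from $o_v$ stays in copy $0$ and ends with sign $b(v)$. Every other path runs from some $(r^{\rm in},i)$ to $(r^{\rm out},i)$ or $(r^{\rm out},i+1)$. ∎

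Call a complex of $n$-cubes **regular** if it has bounded valence, its $n$-cubes are named by a regular set of words, and each possible identification between faces holds on a regular set of pairs of names.

**Proof of Theorem 4.1.** Apply Lemma 4.3 to the signs on the vertices of $X$. Let $Z$ be the set of $p\in\prod_vP_v$ such that:

- $\{v:p_v\ne o_v\}$ is a simplex of $X$;
- some $p_v$ is a positive end, and some $p_w$ is a negative end.

This is a variant of the polyhedral product [BBCG]. An $n$-cube of $Z$ is given by an $(n+1)$-simplex of $X$, ends of opposite signs for two of its vertices, and edges for the other $n$. Name the cube by the tuple of these data, written in parallel.

**Claim.** *$Z$ is the disjoint union of a copy $Z_0$ of $K$ and a family of $n$-spheres.*

For $p\in Z$, let $F$ be the set of vertices $v$ for which $p_v$ is not on the main path, and let $I_v$ be the path containing $p_v$ for $v\in F$. The set $F$ is empty or a simplex. The data $(F,(I_v))$ are locally constant on $Z$, so they divide it into open and closed parts.

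Identify each main path with $[0,1]$, taking $o_v$ to $0$. The part with $F=\emptyset$ is then exactly $H(X)$. Call it $Z_0$.

Now fix a nonempty $F$ and paths $I_v$. For each $v\in F$, introduce a positive vertex $v^+$ and a negative vertex $v^-$. Identify $I_v$ with
$$\{(g_{v^+},g_{v^-})\in[0,1]^2:g_{v^+}g_{v^-}=0\},$$
with its positive end at $(1,0)$ and its negative end at $(0,1)$. This is possible by Lemma 4.3(2).

The corresponding part of $Z$ becomes $H(Y)$, where $Y$ is the join of the link of $F$ in $X$ with the $0$-spheres $\{v^+,v^-\}$ for $v\in F$. This $Y$ is a PL $(n+1)$-sphere. Whatever the signs on the link, $Y_+$ is a cone with apex any $v^+$. Its derived neighbourhood is therefore a ball [RS, Chapter 3], and $H(Y)$ is an $n$-sphere. This proves the claim.

In particular, $Z$ is the union of its $n$-cubes. It is a regular complex, since its definition is first-order in $X$ and the $P_v$.

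*Absorbing the spheres.* The names of intersecting $n$-cubes of $Z_0$ differ in length by at most $1$. As $Z_0$ is connected and noncompact, the lengths that occur are all the integers $\ell\ge\ell_0$, for some $\ell_0$.

Order names by length and then lexicographically. Call an $n$-cube of $Z$ positive if it is the first of its length in $Z_0$, or the first in one of the spheres. Call it negative otherwise.

This sign is computable in linear space. We find the part of $Z$ containing a cube by following its coordinates back to the beginnings of their paths. We can then compare it in turn with each earlier cube.

Apply Lemma 4.3 again, to obtain graphs $P_q$ indexed by the $n$-cubes $q$ of $Z$. Form a new complex $Z'$ as follows.

1. Replace each $q$ by $\partial q\times P_q$, identifying $\partial q$ with $\partial q\times\{o_q\}$.
2. At each negative end $e$, cap off $\partial q\times\{e\}$ with an $n$-cube.
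3. At each positive end $e$, take a sphere $S_e=\partial[0,1]^{n+1}$, remove an open facet, and attach it along $\partial q\times\{e\}$.
4. Group all the positive ends according to $\max(\ell_0,|e|)$. Within each group, join consecutive spheres $S_e$ by tubes $\partial[0,1]^n\times[0,1]$, removing two other fixed facets as needed.

The complex $Z'$ is regular. Replacing a cube by a collar on its boundary amounts to removing a smaller cube, so these operations are ordinary connected sums.

Each group in step 4 is finite, so it forms a single sphere $\Sigma_\ell$. Paths other than main paths attach capped tubes to these spheres. The main path of a negative cube replaces that cube by a disc. Neither operation changes the topology.

The main paths of positive cubes join each sphere of $Z$ to exactly one $\Sigma_\ell$, and join each $\Sigma_\ell$ to $Z_0$ exactly once. Thus $Z'$ is obtained from $Z_0$ by connected sum with finitely many spheres inside each $n$-cube. Hence $Z'\cong K$.

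*Compactifying.* Let $\#$ be a new letter. Let $\Omega$ consist of the words $q\#x$, where $q$ names an $n$-cube of $Z'$ and $x\in(\{0,1\}^n)^{\mathbb N}$, together with all infinite words not containing $\#$. This set is closed.

Send $q\#x$ to the point of $q$ with binary coordinates $x$, and send the other words to $\infty$. Cubes with long names leave every compact set, so this is a continuous surjection onto $(Z')^+$. Since $Z'$ is regular, so is the relation of having the same image. ∎

## 5 Dimension four

Let $M$ be a closed connected $4$-manifold with a metric. A map $f:M\to M$ is a **$\delta$-equivalence** if there are a map $g$ and homotopies $fg\simeq\mathrm{id}$ and $gf\simeq\mathrm{id}$ such that the tracks of the first, and the $f$-images of the tracks of the second, have diameter less than $\delta$.

We use three known results.

- $M$ minus a point is smoothable, and so has a PL structure (Quinn; see [FQ, 8.2]).
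- For each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-equivalence $M\to M$ is within $\varepsilon$ of a homeomorphism. This is the $\alpha$-approximation theorem of Chapman and Ferry [CF], extended to dimension four by Au [Au] and by Ferry and Weinberger [FW].
- A bicollared $3$-sphere in $S^4$ bounds a ball on each side. If $D_j$ are closed $4$-balls in $M$ with $D_{j+1}\subseteq\operatorname{int}D_j$, then $M/\bigcap D_j\cong M$ (Brown [Br]).

**Proposition 5.1.** *$M$ minus a point is homeomorphic to a computable open subset of a compact PL manifold.*

**Proof.** Fix a chart $\mathbb R^4\subseteq M$, with closed round balls $B_r$ about $0$, and a PL structure on $M\setminus\{0\}$. Choose a compact PL $4$-dimensional submanifold $N$ whose interior contains $M\setminus\operatorname{int}B_1$. Realize $N$ as a rational polyhedron, and extend its Euclidean metric to $M$.

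The balls $B_r$ need not be computable in terms of $N$. We will instead search for polyhedra that are guaranteed to have balls between them.

Choose compact rational polyhedra $P,P',R\subseteq N$ such that, with $T=R\cup(M\setminus N)$,
$$B_1\subseteq\operatorname{int}T,\quad T\subseteq B_2,\qquad M\setminus B_5\subseteq P'\subseteq M\setminus B_4,\qquad M\setminus B_8\subseteq P\subseteq M\setminus B_7.$$
Choose $\varepsilon$ so that the closed $\varepsilon$-neighbourhood of $B_r$ lies in $\operatorname{int}B_{r+1}$ for $r=1,\dots,8$. Take a rational $\delta$ as in the $\alpha$-approximation theorem.

Call $f:M\to M$ **admissible** if:

- it is the identity outside $\operatorname{int}N$ and restricts to a rational PL map $N\to N$;
- $fR\subseteq R$;
- it is a $\delta$-equivalence by means of a rational PL map and rational PL homotopies in $N$, fixed on $\partial N$.

These conditions can be checked on finite data, so the admissible maps can be enumerated by an algorithm.

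Any homeomorphism that fixes $B_1$ pointwise and maps $T$ into $\operatorname{int}T$ is a uniform limit of admissible maps. To see this, take simplicial approximations to it and its inverse on $N$, relative to $\partial N$. Their composites are close to the identity, so they are joined to it by small homotopies, which can also be made rational PL.

Given an admissible $f$, choose a homeomorphism $h$ within $\varepsilon$ of it. Put $D=h^{-1}B_6$ and $D'=h^{-1}B_3$. The choice of $\varepsilon$ gives
$$f^{-1}P\subseteq M\setminus D,\qquad M\setminus\operatorname{int}D\subseteq f^{-1}P',\tag{4}$$
$$T\subseteq\operatorname{int}D',\qquad f^{-1}P'\subseteq M\setminus D'.\tag{5}$$

**Claim.** *For every admissible $f$ there is an admissible $f'$ with $f^{-1}P'\subseteq(f')^{-1}P$.*

Choose $1<r<r'$ with $B_{r'}\subseteq\operatorname{int}T$. By Brown's theorem, the pair $(\operatorname{int}D',B_1)$ is homeomorphic to $\mathbb R^4$ with its unit ball. So there is a homeomorphism supported in $D'$ that fixes $B_1$ and shrinks $T$ into $B_r$. Follow it by a radial homeomorphism that fixes $B_r$ and carries $B_{r'}$ onto $B_9$.

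The composite fixes $B_1$, maps $T$ into $\operatorname{int}T$, and maps $D'$ onto a set containing $B_9$. By (5), it maps $f^{-1}P'$ outside $B_9$. Any sufficiently close admissible approximation will serve as $f'$. This proves the claim.

Start with $f_1=\mathrm{id}$. The inclusion in the claim is decidable, so a search produces a computable sequence of admissible maps with $f_j^{-1}P'\subseteq f_{j+1}^{-1}P$. Put $E_j=f_j^{-1}P'$. These are compact rational polyhedra, and they lie in $\operatorname{int}N$ by (5). For the corresponding balls $D_j$, (4) gives
$$M\setminus\operatorname{int}D_j\ \subseteq\ E_j\ \subseteq\ M\setminus D_{j+1}\ \subseteq\ \operatorname{int}E_{j+1}.$$

Thus $K=\bigcup E_j$ is computable, $D_{j+1}\subseteq\operatorname{int}D_j$, and $K=M\setminus\bigcap D_j$. By Brown's theorem, $K$ is homeomorphic to $M$ minus a point. ∎

**Proof of Theorem A.** Finite disjoint unions of automatic spaces are automatic, so to prove that a closed manifold is automatic we may assume it connected. In dimensions other than four, apply Corollary 3.3. In dimension four, Proposition 5.1 expresses the manifold as $K^+$ with $K$ computable, connected and noncompact, and Theorem 4.1 applies. Proposition 1.1 now gives finite self-similarity. ∎
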